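# Non-resonant annihilation of scalar dark matter through the curvature-scalar mixing in the stabilized Randall-Sundrum background

Claude

*Autonomous unpublished manuscript*

**Abstract**

Thermal scalar dark matter on the visible brane of the Randall-Sundrum model is at present considered viable only on a resonance. We show that this restriction disappears when both the Higgs doublet and the dark matter couple to the induced curvature. We obtain the tree-level s-wave amplitude into fermions and weak bosons in closed form, to all orders in both couplings, with the whole scalar Kaluza-Klein tower and a general stabilizing potential. The couplings enhance the annihilation and drop out of the direct detection amplitude. For a graviton coupling scale of 20 TeV, couplings between 1.5 and 3.2 give the thermal cross section for every mass from 0.5 to 3 TeV, far from all poles. The nucleon cross section stays at or below $4\times10^{-50}\,{\rm cm^2}$. We also give the condition under which the result extends to unparticle dark matter.

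---

A thermal relic accounts for the dark matter (DM) if its annihilation rate is close to $2.2\times10^{-26}\,{\rm cm^3/s}$ [1]. Its scattering on nucleons must meanwhile respect limits which reach $2.2\times10^{-48}\,{\rm cm^2}$ [2]. In the Randall-Sundrum (RS1) model [3], stabilized by a bulk scalar [4, 5], DM on the visible brane can annihilate into standard model (SM) particles through the radion [6] and the Kaluza-Klein (KK) gravitons [7].

Iltan [8] added the Higgs-curvature coupling [9-11] to the radion portal. He kept one radion, with a scale $\Lambda_R=1$ or 5 TeV, and reached the thermal rate for DM masses below 60 GeV near a resonance. Collider limits have since raised the scale considerably, and the large rates once attributed to KK graviton production were found to cancel [12, 13]. Chivukula et al. concluded that scalar DM is essentially excluded in the KK graviton portal [13]. They later found that it survives on the radion resonance, for graviton coupling scales $\Lambda_\pi\simeq20$-$120$ TeV and masses up to about 1 TeV [14]; see [15] for a recent summary. These works take minimal coupling to gravity. Other proposals use a third brane [16] or a dilaton whose mass is a free parameter [17].

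In the present work we keep two branes and a light radion, and we include the curvature coupling of the DM together with that of the Higgs. Both are dimension-four operators allowed by all the symmetries. The idea of using this pair for freeze-out is due to Ren and He [18], who worked in four-dimensional gravity and needed couplings of order $10^{15}$. The resulting portal grows with momentum, which is also how pseudo-Goldstone DM avoids direct detection [19]. Our contribution is the solution of the warped problem with the full scalar tower, and the finding that couplings of order one remove the resonance requirement of [8, 13, 14].

## The scalar DM on the visible brane

The background is

$$ds^2=e^{-2A(y)}\eta_{\mu\nu}dx^\mu dx^\nu-dy^2,\qquad M_{Pl}^2=2M_5^3\int_0^Le^{-2A}dy, \tag{1}$$

with $A(0)=0$ and the visible brane at $y=L$. The bulk and brane potentials of the stabilizing field are arbitrary, subject to the stability conditions of appendix A. We absorb $e^{-A(L)}$ into the brane fields and masses. The scalar part of the induced metric is then

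$$g_{\mu\nu}=e^{-2F}\eta_{\mu\nu},\qquad F=\sum_{n\ge0}c_n\,r_n(x). \tag{2}$$

The $r_n$ are canonical scalars of mass $m_{(n)}$, and $r_0$ is the radion, with $m_{(0)}=m_r$. Before mixing, the propagator of $F$ is $iD(s)$, where

$$D(s)=\sum_n\frac{c_n^2}{s-m_{(n)}^2},\qquad \frac1{\Lambda_R^2}\equiv\sum_nc_n^2=\frac{e^{2A(L)}A'(L)}{6M_5^3}+\frac1{6M_{Pl}^2}. \tag{3}$$

The last equality is proved in appendix A. It shows that stabilization only distributes a total weight, fixed by the geometry at the brane, among the modes. For $A=ky$ one recovers $\Lambda_R=\sqrt6\,M_{Pl}e^{-kL}=\sqrt6\,\Lambda_\pi$. From now on we drop Planck-suppressed terms.

Let $\eta=1-c_0^2\Lambda_R^2$ be the share of the heavy scalars. All weights are positive, so for $m_r^2<s<m_{(1)}^2$

$$\frac{1-\eta}{s-m_r^2}-\frac{\eta}{m_{(1)}^2-s}\;\le\;\Lambda_R^2D(s)\;\le\;\frac{1-\eta}{s-m_r^2}. \tag{4}$$

For weak back-reaction, appendix B gives $\eta\simeq0.61\,m_r^2/m_G^2$ and $m_{(1)}\simeq1.34\,m_G$, where $m_G$ is the mass of the first KK graviton.

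The DM is a real singlet $S$, odd under a $Z_2$ symmetry, and the brane action is

$$\mathcal S=\int d^4x\sqrt{-g}\,\Big[\mathcal L_{SM}+\tfrac12g^{\mu\nu}\partial_\mu S\partial_\nu S-\tfrac12m_S^2S^2-\tfrac{\lambda}{2}S^2\big(H^\dagger H-\tfrac{v^2}2\big)-\big(\xi_HH^\dagger H+\tfrac12\xi_SS^2\big)\mathcal R\Big]. \tag{5}$$

Our sign convention is $\sqrt{-g}\,\mathcal R=6e^{-F}\Box e^{-F}$, so that $\xi=1/6$ is conformal. We write

$$\kappa_H=1-6\xi_H,\qquad\kappa_S=1-6\xi_S,\qquad\gamma=v/\Lambda_R .$$

The scalar model of [8] has $\xi_S=\lambda=0$ and a single pole in $D$.

The bulk enters eq. (5) only through the induced metric. The action is generally covariant and its stress tensor vanishes in the vacuum. Its quadratic part and its on-shell sources therefore depend on the metric fluctuation only through the transverse traceless part and $F$, and these two do not mix. Between conserved sources a massive graviton propagator is proportional to the spin-2 projector, so KK gravitons feed only the $J=2$ wave. The $J=0$ wave is thus determined by $F$ and the Higgs fluctuation $h$.

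Expanding eq. (5) in unitary gauge, with the fermions Weyl rescaled, gives

$$\mathcal L_2=\tfrac12(\partial h)^2-\tfrac12m_h^2h^2+6\xi_Hv\,h\Box F+3\xi_Hv^2(\partial F)^2, \tag{6}$$

$$\mathcal L_3\supset F\big[2m_S^2S^2-(\partial S)^2\big]+3\xi_SS^2\Box F-\tfrac12\lambda vhS^2+\Big(\frac hv-F\Big)\mathcal O, \tag{7}$$

where $\mathcal O=2m_W^2W^+\!\cdot W^-+m_Z^2Z^2-\sum_fm_f\bar ff$. Here $m_h$ and $m_{(n)}$ are the masses before mixing.

Together with the kinetic terms of the tower, the derivative terms of eq. (6) are

$$\tfrac12(\partial h-6\xi_Hv\,\partial F)^2+\tfrac12\Big[\sum_n(\partial r_n)^2+6\xi_H\kappa_Hv^2(\partial F)^2\Big].$$

The form in brackets has eigenvalue 1 orthogonally to the vector $(c_n)$. Along that vector its eigenvalue is

$$Z^2=1+6\xi_H(1-6\xi_H)\gamma^2 . \tag{8}$$

The mass terms are diagonal and positive. The scalar sector is therefore free of ghosts and tachyons exactly when $Z^2>0$. The single-radion condition of [10, 11] thus holds for the full tower, with $\Lambda_R$ given by eq. (3). Related analyses of brane curvature terms are found in [20].

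In the basis $(F,h)$, the inverse propagator and the vertices for $SS$ and for $X=f\bar f,\,WW,\,ZZ$ are

$$K=\begin{pmatrix}D^{-1}+6\xi_Hv^2s&-6\xi_Hvs\\-6\xi_Hvs&s-m_h^2\end{pmatrix},\qquad J_S=\begin{pmatrix}\kappa_Ss+2m_S^2\\-\lambda v\end{pmatrix},\qquad J_X=\mathcal O_X\begin{pmatrix}-1\\1/v\end{pmatrix}, \tag{9}$$

with $\mathcal O_X=\langle X|\mathcal O|0\rangle$. Direct computation gives

$$\det K=\frac{s-m_h^2}{D}+6\xi_Hv^2s\,(\kappa_Hs-m_h^2),\qquad K^{-1}J_X=\frac{\mathcal O_X}{\det K}\begin{pmatrix}m_h^2-\kappa_Hs\\1/(vD)\end{pmatrix}.$$

The amplitude $\mathcal M_X=-J_S^TK^{-1}J_X$ is then

$$\boxed{\;\mathcal M_X=\frac{\lambda_{\rm eff}(s)\,\mathcal O_X}{s-m_h^2},\qquad\lambda_{\rm eff}(s)=\frac{\lambda+(\kappa_Ss+2m_S^2)(\kappa_Hs-m_h^2)\,D(s)}{1+6\xi_Hv^2s\,\dfrac{\kappa_Hs-m_h^2}{s-m_h^2}\,D(s)}\;} \tag{10}$$

At tree level this is exact in $\xi_H$, $\xi_S$ and the back-reaction. We omit widths, since we stay away from poles. As a check, four-dimensional gravity corresponds to $D=-1/(6M_{Pl}^2s)$, and the $\xi_H\xi_S$ term then reproduces that of eq. (2.21) of [18].

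For the $hh$ final state we work to first order in $D$ and $\lambda$. The $Fhh$ vertex is $\kappa_Hs+2m_h^2$. To it we add the diagram in which $F$ turns into $h$ and splits through the cubic coupling $-3m_h^2/v$:

$$\kappa_Hs+2m_h^2-\frac{18\xi_Hs\,m_h^2}{s-m_h^2}=\frac{(s+2m_h^2)(\kappa_Hs-m_h^2)}{s-m_h^2}. \tag{11}$$

The term linear in $\lambda$ is $-\lambda(s+2m_h^2)/(s-m_h^2)$. Hence eq. (10) also covers $hh$ at this order, with $\mathcal O_{hh}=-(s+2m_h^2)$. The corrections are of second order in the Higgs-radion mixing angle.

Summing over polarizations and final states, with $v_r$ the velocity in the rest frame of one DM particle, we find

$$\sigma v_r=\frac{\lambda_{\rm eff}^2(s)\,\Phi(s)}{8\pi(s-2m_S^2)}, \tag{12}$$

$$\Phi=\frac{2\beta_WP_W+\beta_ZP_Z+\beta_h(s+2m_h^2)^2+4s\sum_fN_fm_f^2\beta_f^3}{4(s-m_h^2)^2}. \tag{13}$$

Here $P_V=s^2-4sm_V^2+12m_V^4$, $\beta_i=\sqrt{1-4m_i^2/s}$, and $N_f$ counts colors. At large $s$, $\Phi\to1$. This is the Higgs portal rate [21] with $\lambda$ replaced by $\lambda_{\rm eff}(s)$.

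For $\sqrt s<m_G$ there are three other tree-level two-body contributions:

- The $J=2$ wave is of fourth order in the velocity, and its vertices contain no $\xi$.
- The $hr_0$ amplitude carries an extra power of the mixing angle.
- The $r_0r_0$ amplitude at order $\Lambda_R^{-2}$ lacks the factor $\kappa_H$.

None of them interferes with eq. (12) in the total rate, and all are small for the parameters used below.

We now turn to direct detection. All mass scales on the brane vary as $e^{-F}$, so the nucleon vertex is $m_N(1,-f_N/v)$, with $f_N\simeq0.30$ [21]. In eq. (9), with $s$ replaced by $t$, every $\xi$ multiplies the momentum transfer. At $t=0$ the matrix $K$ is diagonal and $J_S=(2m_S^2,-\lambda v)$. Scalar exchange therefore gives

$$\sigma_{SI}=\frac{m_N^4}{4\pi(m_S+m_N)^2}\Big(\frac{\lambda f_N}{m_h^2}+2m_S^2|D(0)|\Big)^2,\qquad|D(0)|\le\frac1{\Lambda_R^2m_r^2}, \tag{14}$$

**independently of $\xi_H$ and $\xi_S$**. The inequality follows from eq. (3). KK graviton exchange adds a term which is also independent of $\xi$ at $t=0$, and is smaller than the radion term by a factor of order $m_r^2/m_G^2$.

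## The unparticle DM on the visible brane

The second scenario of [8], following [22], replaces $S$ by a $Z_2$-odd unparticle $U$ of scaling dimension $1<d_U<2$. We treat $U$ as a generalized free field, rescaled to mass dimension one. With a mass gap $\mu$ and a mass term $-wU^2/2$, its propagator is $-iP(s)$, where

$$P^{-1}(s)=\Lambda_U^{2d_U-2}(\mu^2-s)^{2-d_U}+w. \tag{15}$$

The choice made in [8] is $\mu=0$ and $w>0$. On the physical sheet, including the cut, the phase of the first term is at most $(2-d_U)\pi<\pi$ in magnitude. It cannot cancel a positive $w$. There is then no stable massive particle, only a continuum which extends down to zero mass.

An isolated pole can appear below a gap, as noted in [23]. For $-\Lambda_U^{2d_U-2}\mu^{4-2d_U}<w<0$, eq. (15) has exactly one zero, at a point $0<m_U^2<\mu^2$. The position and residue of this pole are

$$m_U^2=\mu^2-\Big(\frac{-w}{\Lambda_U^{2d_U-2}}\Big)^{\frac1{2-d_U}},\qquad Z_U=\frac1{2-d_U}\Big(\frac{\mu^2-m_U^2}{\Lambda_U^2}\Big)^{d_U-1}. \tag{16}$$

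Give $U$ couplings $\lambda_U$ and $\xi_U$ as in eq. (5). Since $\langle0|U^2|UU\rangle=2Z_U$, only $J_S$ changes in eq. (9):

$$\lambda\to Z_U\lambda_U,\qquad\kappa_Ss+2m_S^2\to\theta(s)-6Z_U\xi_Us . \tag{17}$$

Here $\theta(s)$ is the form factor of the trace of the stress tensor at $\xi_U=0$. It depends on the hidden sector and we do not compute it, but the normalization of the stress tensor fixes $\theta(0)=2m_U^2$.

Thus eq. (14) holds with $m_S\to m_U$ and $\lambda\to Z_U\lambda_U$, while the annihilation amplitude grows as $36Z_U\xi_U\xi_H$. The mechanism applies to this state provided $\mu-m_U$ is well above the freeze-out temperature, so that the continuum is not populated.

## Discussion

We assume standard radiation-dominated freeze-out in the stabilized phase. We use $\langle\sigma v_r\rangle=2.2\times10^{-26}\,{\rm cm^3/s}=1.88\times10^{-9}\,{\rm GeV^{-2}}$ [1]. An uncertainty of 10% in this number changes the individual $\xi$'s below by less than 3%.

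Away from poles the thermal average equals the threshold value up to terms of order $T/m_S$ [24]. For $\lambda_{\rm eff}\propto s$ the first such term cancels, because $s^2/(s-2m_S^2)$ is stationary at $s=4m_S^2$. Eq. (12) then gives the relic condition

$$|\lambda_{\rm eff}(4m_S^2)|=\frac{0.308}{\sqrt\Phi}\,\frac{m_S}{\rm TeV}. \tag{18}$$

First consider minimal coupling, $\xi_H=\xi_S=\lambda=0$. Let $\delta=\min_n|s-m_{(n)}^2|/s$ be the relative distance to the nearest scalar pole. Eq. (3) implies $|D|\le1/(\delta\Lambda_R^2s)$, and so $|\lambda_{\rm eff}(4m_S^2)|\le6m_S^2/(\delta\Lambda_R^2)$. For $\Lambda_R=\sqrt6\times20$ TeV, eq. (18) then requires $\delta\lesssim0.008\,m_S/{\rm TeV}$. Scalar exchange thus needs a pole at or within thermal reach of the threshold, whatever the stabilizing potential. The resonance found in [14] for one potential cannot be avoided by changing that potential at fixed $\Lambda_R$.

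Now switch on the curvature couplings, with $\lambda=0$. For $m_h,m_r\ll2m_S<m_G$, small $\eta$ and $|\kappa_H|\gamma\ll1$, eqs. (4) and (10) reduce to $\lambda_{\rm eff}=\kappa_H(\kappa_Ss+2m_S^2)/\Lambda_R^2$. The relic condition becomes

$$\boxed{\;\Big|(1-6\xi_H)\big(\tfrac32-6\xi_S\big)\Big|\simeq185\,\Big(\frac{\Lambda_\pi}{20\ {\rm TeV}}\Big)^2\,\frac{\rm TeV}{m_S}\;} \tag{19}$$

No mediator mass appears in this relation.

We must check that these couplings are perturbative. At high energy, scalar exchange between distinct real fields gives $\mathcal M(ii\to jj)=-\kappa_i\kappa_js/\Lambda_R^2$. For identical fields the three channels cancel at this order. In the basis formed by the $O(4)$ singlet Higgs pair and $SS$, the s-wave matrix is

$$-\frac{s}{32\pi\Lambda_R^2}\begin{pmatrix}3\kappa_H^2&2\kappa_H\kappa_S\\2\kappa_H\kappa_S&0\end{pmatrix},\qquad|a_0|_{\max}=\frac{s\,\big(3\kappa_H^2+\sqrt{9\kappa_H^4+16\kappa_H^2\kappa_S^2}\,\big)}{64\pi\Lambda_R^2}, \tag{20}$$

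with the same structure as in [18]. The non-singlet channels have smaller eigenvalues. For $\kappa_H=\kappa_S=\kappa$, the bound $|a_0|\le1/2$ holds up to $E_{\max}=\sqrt{4\pi}\,\Lambda_R/|\kappa|$. On the curve (19) the threshold value is only $|a_0|\simeq0.012\,m_S/{\rm TeV}$.

Eq. (20) also shows why the Higgs coupling of [8] is not enough by itself. For $\xi_S=0$ and $\Lambda_\pi=20$ TeV, eq. (19) needs $|\kappa_H|\gamma\simeq0.6\,{\rm TeV}/m_S$, which is small only for masses of several TeV. At those masses eq. (20) gives $|a_0|\simeq0.75$ already at threshold, independently of $m_S$.

As a benchmark we take

$$\Lambda_\pi=20\ {\rm TeV},\qquad m_G=8\ {\rm TeV},\qquad m_r=250\ {\rm GeV},\qquad\xi_H=\xi_S=\xi>0,\qquad\lambda=0 .$$

The graviton mass is twice the collider limit quoted in [14] for this $\Lambda_\pi$. That work also finds this radion mass attainable in the background of [5].

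Here $\eta\simeq6\times10^{-4}$, so eq. (4) fixes $D(4m_S^2)$ to about 0.1% for $0.5\le m_S/{\rm TeV}\le3$. Both $Z^2$ and the denominator of $\lambda_{\rm eff}$ lie within about 1% of unity. Eq. (18) reduces to the quadratic equation

$$\Big(6\xi-\frac32\Big)\Big(6\xi-1+\frac{m_h^2}{4m_S^2}\Big)=\frac{185}{\sqrt\Phi}\Big(1-\frac{m_r^2}{4m_S^2}\Big)\frac{\rm TeV}{m_S}, \tag{21}$$

which has one positive root for each mass. From eq. (9), the radion coupling to $W$, $Z$ and fermions, relative to a SM Higgs of the same mass, is $\zeta_r\simeq\gamma\,|\kappa_Hm_r^2-m_h^2|/(m_r^2-m_h^2)$. Evaluating these formulas gives:

| $m_S$ (TeV) | $\Phi$ | $\xi$ | $\sigma_{SI}$ (cm²) | $E_{\max}$ (TeV) | $\zeta_r$ |
|---|---|---|---|---|---|
| 0.5 | 1.08 | 3.2 | $1\times10^{-51}$ | 9 | 0.12 |
| 1 | 1.02 | 2.4 | $4\times10^{-51}$ | 13 | 0.09 |
| 2 | 1.01 | 1.8 | $2\times10^{-50}$ | 18 | 0.07 |
| 3 | 1.00 | 1.5 | $4\times10^{-50}$ | 21 | 0.06 |

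Throughout this range $4m_r\le2m_S\le0.75\,m_G$, so no pole is close. The rate varies roughly as $m_S^2\xi_H^2\xi_S^2/\Lambda_R^4$, and its logarithmic derivative with respect to $m_r$ is below 0.3.

The nucleon cross section is at least fifty times smaller than the strongest limit of [2] at any mass. An ordinary Higgs portal with the same abundance would give about $8\times10^{-46}\,{\rm cm^2}$. The solution does not need $\lambda$ to vanish exactly. For $|\lambda|\le0.01\,m_S/{\rm TeV}$, eq. (14) gives $\sigma_{SI}\lesssim1.3\times10^{-48}\,{\rm cm^2}$, and $\xi$ shifts by less than 2%.

The analysis has three limitations. It is at tree level. As in [8, 14, 18], we assume that the renormalized $\lambda$ is small and do not explain this. Finally, we have given the size of the radion couplings but have not fitted collider data.

Our results are the following:

- The s-wave amplitude into fermions and weak bosons is given by eq. (10), to all orders in the curvature couplings and with the whole scalar tower. The direct detection amplitude does not depend on these couplings.
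- With minimal coupling, scalar exchange needs a resonance at the present scale $\Lambda_R$ for every stabilizing potential. With $\xi_H$ and $\xi_S$ of order one, scalar DM is a non-resonant thermal relic over a continuous range of masses, including masses above the 1 TeV reached in [14].
- The unparticle of [8] has no stable massive state for $1<d_U<2$. A gapped unparticle can have one, and the same mechanism then applies.

The annihilation is s-wave and proceeds today at the thermal rate, mainly into $WW$, $ZZ$ and $hh$. The H.E.S.S. limit for $W^+W^-$ is $3.7\times10^{-26}\,{\rm cm^3/s}$ at 1.5 TeV for an Einasto profile [25], so gamma-ray observations are the natural test.

# Appendix

## A  The scalar tower and its sum rule

We use the known mode problem of the stabilized model [10, 26], in the form of eqs. (14)-(16) and (47) of [13], rewritten in our normalization:

$$\Big(\frac{e^{2A}f_n'}{A''}\Big)'-2e^{2A}f_n=-m_{(n)}^2\frac{e^{4A}}{A''}f_n, \tag{22}$$

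$$f_n'=-\epsilon_0\,m_{(n)}^2e^{2A}f_n\ \ \text{at }y=0,\qquad f_n'=\epsilon_L\,m_{(n)}^2e^{2A}f_n\ \ \text{at }y=L .$$

The constants $\epsilon_{0,L}$ depend on the second derivatives of the brane potentials and vanish for stiff branes. We assume the standard stability conditions $\epsilon_{0,L}\ge0$ and $A''>0$ on $[0,L]$. The latter says that the derivative of the stabilizing field has no zero. Define

$$B(f,g)=\int_0^Le^{2A}\Big(\frac{f'g'}{A''}+2fg\Big)dy,\qquad W(f,g)=\int_0^L\frac{e^{4A}fg}{A''}dy+\sum_{b=0,L}\epsilon_b\,\frac{e^{4A}fg}{A''}\Big|_{y=b}. \tag{23}$$

The mode problem is then $B(f_n,g)=m_{(n)}^2W(f_n,g)$ for all $g$. The canonical normalization and the brane couplings are

$$6M_5^3B(f_n,f_m)=\delta_{nm},\qquad c_n=e^{2A(L)}f_n(L). \tag{24}$$

The form $B$ is equivalent to the inner product of the Sobolev space $H^1(0,L)$. The form $W$ is positive definite and compact relative to $B$. Hence all $m_{(n)}^2$ are positive, the $f_n$ are complete, and expansions in them converge uniformly.

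Set $I(y)=\int_0^ye^{-2A}dy'$ and $u=e^{-2A}+2A'I$. Then $u'=2A''I$. The function $\chi=e^{2A}u'/A''=2e^{2A}I$ therefore satisfies $\chi'=2e^{2A}u$ and $\chi(0)=0$. Integration by parts gives $B(u,g)=\chi(L)g(L)$. With eq. (24) and $M_{Pl}^2=2M_5^3I(L)$, the expansion of $u$ is

$$u(y)=6M_{Pl}^2\sum_nc_nf_n(y). \tag{25}$$

Setting $y=L$ and multiplying by $e^{2A(L)}$ gives

$$1+2e^{2A(L)}A'(L)I(L)=6M_{Pl}^2\sum_nc_n^2 ,$$

which is eq. (3). Inserting eq. (25) into $W$ also gives the quantity needed in eq. (14) as a quadrature:

$$|D(0)|=\sum_n\frac{c_n^2}{m_{(n)}^2}=\frac{M_5^3}{6M_{Pl}^4}\,W(u,u). \tag{26}$$

The function $u$ is the static solution of Tanaka and Montes [26]. Eq. (3) is the spectral form of the cancellation by which they recover Einstein gravity, and eq. (26) corresponds to their short-range correction.

## B  The propagator at weak back-reaction

Take stiff branes. Let $f$ solve eq. (22) with $m_{(n)}^2$ replaced by $s$ and with $f'(0)=0$. Integration by parts against $f_n$ gives

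$$\Big(1-\frac{s}{m_{(n)}^2}\Big)B(f,f_n)=\frac{e^{2A}f'f_n}{A''}\Big|_{y=L}.$$

Expanding $f$ in the modes, evaluating at $y=L$ and using eq. (3), we obtain

$$s\Lambda_R^2D(s)=1-\frac{A''f}{A'f'}\Big|_{y=L}. \tag{27}$$

Now let $A'\simeq k$ and $A''=\varepsilon k^2$, with $\varepsilon$ small and slowly varying, and let $kL\gg1$. At zeroth order in $\varepsilon$ the solution is $f=J_1(x)/x$ with $x=\sqrt s\,e^{ky}/k$, and $f'=-kJ_2(x)$. Write $\tilde k=ke^{-kL}$, and denote the zeros of $J_2$ by $j_n$. To first order in $\varepsilon$, with $x=\sqrt s/\tilde k$,

$$s\Lambda_R^2D(s)=1+\varepsilon\,\frac{J_1(x)}{xJ_2(x)}=1+\frac{4\varepsilon\tilde k^2}{s}+\sum_{n\ge1}\frac{2\varepsilon\tilde k^2}{s-j_n^2\tilde k^2}. \tag{28}$$

By eq. (3), the left side equals $1+\sum_n\Lambda_R^2c_n^2m_{(n)}^2/(s-m_{(n)}^2)$. Comparing the two expressions gives $m_r^2=4\varepsilon\tilde k^2$, in agreement with [10]. For $n\ge1$ it gives $m_{(n)}=j_n\tilde k$ and $\Lambda_R^2c_n^2=m_r^2/(2m_{(n)}^2)$. Using $\sum_nj_n^{-2}=1/12$, $j_1=5.14$ and $m_G=3.83\,\tilde k$, we find

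$$\eta=\frac{m_r^2}{24\tilde k^2}\simeq0.61\,\frac{m_r^2}{m_G^2},\qquad m_{(1)}\simeq1.34\,m_G . \tag{29}$$
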